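\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title[Sum rules and positivity for $R$ matrices]
{Sum rules and positivity for quantum affine $\boldsymbol{R}$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Kuniba, Mangazeev, Maruyama and Okado found a gauge in which the $R$ matrix
for symmetric tensors of $U_q(A^{(1)}_n)$ has unit column sums.
We determine all finite-dimensional irreducible modules $V$ of all quantum affine
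algebras for which the $R$ matrix on $V\ot V$ has such a gauge.
Besides type $A$ there is exactly one further family, attached to the spin node of $B_n$.
In that family the resulting matrix is non-negative for at most finitely many
values of the spectral parameter.
For symmetric tensors of any rank, with integer or continuous spins,
we find the exact region of non-negativity.
In rank one, part of its boundary is the zero set of a ${}_2\phi_1$ series.

\section{Introduction}\label{sec:int}

Many solvable Markov processes in one dimension are built from a
solution of the Yang-Baxter equation that is also a stochastic matrix.
See for example \cite{CoP,KMMO,BW}.
Two properties are needed. The elements in each column must add up to one,
and all of them must be non-negative.

For the symmetric tensor representations $V_l\ot V_m$ of $U_q(A^{(1)}_n)$,
Kuniba, Mangazeev, Maruyama and Okado \cite{KMMO} constructed a gauge $S(z)$ of the
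$R$ matrix that has the first property for all $z$.
They obtained the second at $z=q^{l-m}$ for $l\le m$.
They also suggested that the mechanism behind their sum rule should work for many other
algebras and representations. See also the conclusion of \cite{BM}.
This leaves two questions.
Which $R$ matrices obey such a sum rule, and exactly where are they non-negative?

On the first question, Garbali, Guo and Wheeler \cite{GGW} found a sum rule for the
three-dimensional module of $U_q(A^{(2)}_2)$, and noted that its weights cannot all be positive.
The stochasticization of \cite{ABB} applies widely, but in general it
turns the Yang-Baxter equation into a dynamical one.
Kuan \cite{Ku0} met negative rates in a related construction for $U_q(C_2)$.

On the second question, the results we know of are sufficient conditions.
Corwin and Petrov \cite{CoP} gave several for $n=1$.
Bosnjak and Mangazeev \cite{BM} wrote $S(z)$ as a product of two $q$-Hahn type matrices,
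and ranges of non-negativity for general $n$ appear in \cite{BM,Ku}.
For $n=1$ and two continuous spins a further range is due to Petrov and Saenz \cite{PS}.
Related positivity results for ${}_4\phi_3$ series are in \cite{CMP,BMP}.

The purpose of this paper is to give necessary and sufficient conditions.
Let $V$ be a nontrivial finite-dimensional irreducible module of a quantum affine algebra,
twisted or not. Let $\g$ be the classical part and $\Lambda$ the highest weight of $V$.
By a gauge we mean a diagonal twist combined with an arbitrary choice of weight bases,
which may depend on the spectral parameter.
Then the $R$ matrix on $V\ot V$ satisfies the sum rule in some gauge if and only if
\begin{align}\label{list}
(\g,\Lambda)=(A_n,l\omega_1),\quad (A_n,l\omega_n)\quad\text{or}\quad (B_n,l\omega_n)
\qquad(l\ge 1)
\end{align}
(Theorem \ref{th:sum}).
The last case gives sum rules for $B^{(1)}_n$, $D^{(2)}_{n+1}$ and $A^{(2)}_{2n}$.
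For $n\ge 2$, however, these matrices are non-negative for at most finitely many $z$
(Theorem \ref{th:B}).

We then return to the matrix $S(z)$ of \cite{KMMO}.
For $0<q<1$, $z\ne0$ and all $n,l,m\ge 1$, it is stochastic if and only if
\begin{align}\label{zset}
z\in\{q^{-|l-m|-2j}\mid 0\le j\le \min(l,m)-2\}\;\cup\;[\,q^{2-l-m},\infty).
\end{align}
This is one case of Theorem \ref{th:pos}, in which $q^{-2l}$ and $q^{-2m}$
may also be replaced by continuous parameters.
The answer is the same for all $n\ge 2$.
For $n=1$ the region is larger when $m$ is continuous.
If $l$ is continuous too, it has a boundary given by a non-terminating ${}_2\phi_1$ series.

Section \ref{sec:sum} treats the sum rule and Section \ref{sec:pos} the non-negativity.
Section \ref{sec:end} collects the conclusions and states what is not covered.

We assume throughout that $q>0$ and $q\neq 1$, and put
$t=q^2$, $[u]=\frac{q^u-q^{-u}}{q-q^{-1}}$ and
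$(a)_k=\prod_{j=0}^{k-1}(1-at^j)$.
The symbol $\binom{m}{k}$ means $\frac{(t)_m}{(t)_k(t)_{m-k}}$ for $0\le k\le m$ and $0$ otherwise.
For an array $r$, $|r|$ is the sum of its components.

\section{Sum rule for quantum affine algebras}\label{sec:sum}

\subsection{Quantum $R$ matrix and its gauges}

Consider a quantum affine algebra without derivation, with generators
$e_i,f_i,k_i^{\pm1}$ $(0\le i\le n)$ and coproduct
\[
\Delta k_i=k_i\ot k_i,\qquad \Delta e_i=1\ot e_i+e_i\ot k_i,\qquad
\Delta f_i=f_i\ot 1+k_i^{-1}\ot f_i.
\]
The generators with $i\neq0$ generate $U_q(\g)$ for a simple Lie algebra $\g$.
The node $0$ is the standard one, except that for $A^{(2)}_{2n}$ it is chosen so that $\g=B_n$.
We identify $B_1=A_1$ and $C_2=B_2$.
Simple roots $\alpha_i$, fundamental weights $\omega_i$ and vectors $\varepsilon_i$ are labeled as in \cite{Bou}.
We write $Q$ for the root lattice, $Q_+$ for its positive cone and $W$ for the Weyl group.
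Short roots of $\g$ have squared length $2$, and $k_i$ acts as $q^{(\alpha_i,\sigma)}$ on vectors of weight $\sigma$.
The irreducible $U_q(\g)$-module of highest weight $\Lambda$ is denoted by $V(\Lambda)$.

Let $V,V'$ be finite-dimensional irreducible modules of type 1 of the affine algebra.
A spectral parameter $z$ is introduced by $e_0\mapsto ze_0$, $f_0\mapsto z^{-1}f_0$.
We use the following standard facts \cite{CP1,CP2,FR}.

\begin{itemize}
\item[(R1)] $V$ has a weight $\Lambda$ of multiplicity one such that all weights lie in $\Lambda-Q_+$.
Hence $V$ is the direct sum of $V(\Lambda)$ and $U_q(\g)$-modules with lower highest weights.
Its set of weights $\Pi$ is that of $V(\Lambda)$.

\item[(R2)] The $R$ matrix $R(z)\in\mathrm{End}(V\ot V')$, normalized to fix the product of the
highest weight vectors, is rational in the ratio $z=z_1/z_2$ of the spectral parameters.
It satisfies the Yang-Baxter equation.
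If $P$ denotes the transposition, then $\check R(z)=PR(z)$ commutes with $U_q(\g)$.

\item[(R3)] $R(z)$ is regular at $z=0$, where it is the normalized universal $R$ matrix of $U_q(\g)$.
Thus for $V'=V$, $v\in V_\sigma$ and $v'\in V_\tau$,
\[
R(0)(v\ot v')\in q^{(\sigma,\tau)-(\Lambda,\Lambda)}\,v\ot v'
+\sum_{\eta\in Q_+\setminus\{0\}}V_{\sigma+\eta}\ot V_{\tau-\eta}.
\]
\end{itemize}

A {\em gauge} for $V\ot V$ consists of two data.
The first is a basis $\{v_a(z)\}$ of $V$ for each $z\in\C^\times$, with $v_a(z)$ of weight $\sigma_a$.
No regularity in $z$ is required.
The second is a complex valued function $f(\sigma,\tau)$ of two weights that is affine in each of them.
We define $S(z_1,z_2)$ by
\begin{equation}\label{gauge}
\begin{split}
R(z_1/z_2)\bigl(v_a(z_1)\ot v_b(z_2)\bigr)&=\sum_{c,d}R(z_1,z_2)^{c,d}_{a,b}\,v_c(z_1)\ot v_d(z_2),\\
S(z_1,z_2)^{c,d}_{a,b}&=q^{f(\sigma_d,\sigma_c)-f(\sigma_a,\sigma_b)}R(z_1,z_2)^{c,d}_{a,b}.
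\end{split}
\end{equation}
The second step is a twist of the kind introduced in \cite{R}.
It preserves the Yang-Baxter equation, because $f(\sigma,\tau)+f(\sigma',\tau)$ and
$f(\tau,\sigma)+f(\tau,\sigma')$ depend on $\sigma,\sigma'$ only through $\sigma+\sigma'$.
The first step includes all changes of gradation.
We call the gauge {\em constant} if the basis does not depend on $z$, and then write $S(z)$ with $z=z_1/z_2$.
The gauge of \cite{KMMO} is constant.
The {\em sum rule} is the condition
\begin{align}\label{sum}
\sum_{c,d}S(z_1,z_2)^{c,d}_{a,b}=1
\end{align}
for all $a,b$ and all $z_1,z_2$ such that $R(z_1/z_2)$ is regular.

\begin{theorem}\label{th:sum}
Let $V$ be a finite-dimensional irreducible module of type 1 with highest weight $\Lambda\ne0$.
The following are equivalent.
\begin{itemize}
\item[(a)] The $R$ matrix on $V\ot V$ satisfies the sum rule in some gauge.
\item[(b)] It satisfies the sum rule in some constant gauge.
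\item[(c)] $(\g,\Lambda)$ is one of the pairs in \eqref{list}.
\end{itemize}
\end{theorem}

Clearly (b) implies (a).
We prove (c)$\Rightarrow$(b) in Section \ref{ss:con} and (a)$\Rightarrow$(c) in Section \ref{ss:nec}.

\subsection{Construction of the gauge}\label{ss:con}

As in \cite{KMMO}, the sum rule will come from the $U_q(\g)$-orbit of the highest weight.
By the diagram automorphism of $A_n$ it is enough to treat $\Lambda=l\omega_n$.

For $\g=A_n$, the module $V(l\omega_n)$ is the symmetric tensor representation $V_l$ of \cite{KMMO}.
It has the basis $|r\rangle$ with $r\in\Z_{\ge0}^{n+1}$, $|r|=l$, and
\begin{align}\label{Vl}
e_i|r\rangle=z^{\delta_{i,0}}[r_i]\,|r-\hat i\rangle,\qquad
f_i|r\rangle=z^{-\delta_{i,0}}[r_{i+1}]\,|r+\hat i\rangle,\qquad
k_i|r\rangle=q^{r_{i+1}-r_i}|r\rangle.
\end{align}
Here $\hat i$ has $1$ in position $i$, $-1$ in position $i+1$ (mod $n+1$), and $0$ elsewhere.
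For $\g=B_n$, we label the weights of $V(l\omega_n)$ as $l\omega_n-\sum_i r_i\varepsilon_i$
with $r\in\{0,\ldots,l\}^n$.
For weights $r$ of $V(l\omega_n)$ and $r'$ of $V(m\omega_n)$, set
\begin{align}\label{fdef}
f(r,r')=\sum_{i<j}r_ir'_j\quad(\g=A_n),\qquad f(r,r')=m|r|\quad(\g=B_n).
\end{align}

\begin{lemma}\label{le:phi}
Let $\g=A_n$ or $B_n$.
Let $\pi_{l,m}:V(l\omega_n)\ot V(m\omega_n)\to V((l+m)\omega_n)$ be the $U_q(\g)$-linear map
sending the product of the highest weight vectors to the highest weight vector.
There are linear forms $\varphi_l$ on $V(l\omega_n)$, nonzero on every weight space, such that
\begin{align}\label{mult}
\varphi_{l+m}\bigl(\pi_{l,m}(v\ot v')\bigr)=q^{f(r,r')}\varphi_l(v)\varphi_m(v')
\end{align}
for all vectors $v,v'$ of weights $r,r'$.
\end{lemma}

\begin{proof}
For $A_n$, the identity $q^a[b]+q^{-b}[a]=[a+b]$ shows that
$|r\rangle\ot|r'\rangle\mapsto q^{f(r,r')}|r+r'\rangle$ commutes with $e_i,f_i$ for $i\ne0$.
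So this map is $\pi_{l,m}$, and we take $\varphi_l(|r\rangle)=1$.

For $B_n$, let $M=V(\omega_n)$ be the spin module. It has the basis $|s\rangle$, $s\in\{0,1\}^n$.
For $i<n$, $f_i$ changes $(s_i,s_{i+1})=(0,1)$ to $(1,0)$, and $k_i=q^{2(s_{i+1}-s_i)}$.
The generator $f_n$ changes $s_n=0$ to $1$, and $k_n=q^{1-2s_n}$.
The $e_i$ make the opposite moves. A move that is impossible gives zero.

Regard the basis vectors of $M^{\ot K}$ as $n\times K$ matrices with entries $0,1$, the columns being the tensor factors.
Then $e_i$ with $i<n$ involves only the rows $i$ and $i+1$, and $e_n$ only the last row.
For a row $c\in\{0,1\}^K$ put $E(c)=\sum_j(K-j)c_j$. Define linear forms on the space of one row by
\[
\chi_r=\sum_{|c|=r}q^{E(c)}\langle c|\qquad(0\le r\le K).
\]
Let $|c|=r+1$. The value of $\chi_r\circ e_n$ on the last row $|c\rangle$ is
\[
\sum_{j:\,c_j=1}q^{E(c)-(K-j)}\,q^{\sum_{j'>j}(1-2c_{j'})}=q^{E(c)}(1+q^{-2}+\cdots+q^{-2r}).
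\]
So $\chi_r\circ e_n$ is a nonzero multiple of $\chi_{r+1}$.
Next consider the rows $i,i+1$ with $i<n$.
If $|c|=r$, then $e_i^r(|c\rangle\ot|0\rangle)=N_r|0\rangle\ot|c\rangle$ with $N_r>0$.
The number $N_r$ does not depend on $c$, since $e_i=0$ and $k_i=1$ on the columns with $c_j=0$.
Therefore $(\chi_0\ot\chi_r)\circ e_i^r=N_r\,\chi_r\ot\chi_0$.

Write $M^{\ot K}=V(K\omega_n)\oplus M'$ as $U_q(\g)$-modules.
The forms vanishing on $M'$ include $\chi_0^{\ot n}$ and are stable under composition with the $e_i$.
Starting from $\chi_0^{\ot n}$, create $\chi_{r_1}$ in the last row and move it to the first row.
Then create $\chi_{r_2}$ and move it to the second row, and so on.
This shows that every $\chi_{r_1}\ot\cdots\ot\chi_{r_n}$ vanishes on $M'$.
Their sum $\varphi_K$ is therefore a form on $M^{\ot K}/M'=V(K\omega_n)$, nonzero on each weight space.
In terms of columns it reads
\[
\varphi_K\bigl(|s^{1}\rangle\ot\cdots\ot|s^{K}\rangle\bigr)=q^{\sum_j(K-j)|s^{j}|}.
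\]
The projection $M^{\ot(l+m)}\to V((l+m)\omega_n)$ factors through $\pi_{l,m}$, so this formula gives \eqref{mult}.
\end{proof}

The implication (c)$\Rightarrow$(b) is the case $V=V'$ of the next statement.

\begin{proposition}\label{pr:con}
Let $\g=A_n$ or $B_n$.
Every finite-dimensional irreducible module whose highest weight is a positive multiple of $\omega_n$
has a weight basis with the following property.
For any two such modules $V,V'$, the matrix \eqref{gauge} on $V\ot V'$ with $f$ given by \eqref{fdef}
satisfies the sum rule. These matrices satisfy the Yang-Baxter equation.
\end{proposition}

\begin{proof}
Let $l\omega_n$ and $m\omega_n$ be the highest weights.
Extend $\varphi_l$ to $V$ by zero on the other components in (R1), and likewise $\varphi_m$, $\pi_{l,m}$ and $\pi_{m,l}$.
Since $\varphi_l$ is nonzero on each weight space of $V$, there is a weight basis with $\varphi_l(v_a)=1$ for all $a$.
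Choose one for each module.
As $V((l+m)\omega_n)$ occurs once in $V\ot V'$, (R2) gives $\pi_{m,l}\check R(z)=\pi_{l,m}$.
Evaluate both sides on a product of basis vectors and apply $\varphi_{l+m}$.
By \eqref{mult} the result is \eqref{sum}.
The Yang-Baxter equation is preserved because \eqref{fdef} is bilinear in $(l,r)$ and $(m,r')$.
\end{proof}

\begin{example}
For the spin representation of $U_q(B^{(1)}_n)$ or $U_q(D^{(2)}_{n+1})$, in the basis $|s\rangle$ above,
the sum rule reads $\sum_{c,d}q^{|d|-|a|}R(z)^{c,d}_{a,b}=1$ with $a,b,c,d\in\{0,1\}^n$.
\end{example}

\subsection{Exclusion of the other modules}\label{ss:nec}

We first turn the sum rule into a geometric condition on the set of weights.
For $\eta\in Q$ put $\Pi_\eta=\{\sigma\in\Pi\mid \sigma-\eta\notin\Pi\}$.

\begin{lemma}\label{le:hyp}
If the sum rule holds in some gauge, then $\Pi_\eta$ lies in an affine hyperplane for some nonzero $\eta\in Q$.
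\end{lemma}

\begin{proof}
Let $\varphi^z$ be the linear form on $V$ with $\varphi^z(v_a(z))=1$ for all $a$.
Its restriction $\varphi^z_\sigma$ to each weight space $V_\sigma$ is nonzero.
Let $F$ act on $V_\sigma\ot V_\tau$ as $q^{f(\sigma,\tau)}$.
The sum rule at $(z_1,z_2)=(z,1)$ says
\begin{align}\label{cov}
(\varphi^1\ot\varphi^z)\,F\,\check R(z)=(\varphi^z\ot\varphi^1)\,F.
\end{align}
Fix a norm on $V^*$ and put $N_\sigma=\|\varphi^z_\sigma\|$.
Choose a sequence $z\to0$ along which every $\varphi^z_\sigma/N_\sigma$ converges and
every ratio $N_\sigma/N_\tau$ converges in $[0,\infty]$.
Order $\Pi$ totally as follows.
Put $\sigma\succ\tau$ if $N_\tau/N_\sigma\to0$.
Within a class of weights whose ratios have finite nonzero limits, use any total order extending the dominance order.

Call $(\sigma,\tau)\in\Pi^2$ {\em leading} if $\sigma\succeq\sigma'$ for all $(\sigma',\tau')\in\Pi^2$
with $\sigma'+\tau'=\sigma+\tau$.
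For such $\sigma'$ the ratio $N_{\sigma'}/N_\sigma$ is bounded.
It tends to zero if $\sigma'-\sigma\in Q_+\setminus\{0\}$.
Restrict \eqref{cov} to $V_\sigma\ot V_\tau$, divide by $N_\sigma$ and take the limit.
By (R3) only the diagonal term survives on the left. We obtain
$q^{f(\tau,\sigma)+(\sigma,\tau)-(\Lambda,\Lambda)}=q^{f(\sigma,\tau)}$.
Hence the function
\[
G(\sigma,\tau)=\mathrm{Re}\bigl(f(\sigma,\tau)-f(\tau,\sigma)\bigr)+(\Lambda,\Lambda)-(\sigma,\tau),
\]
which is affine in each variable, vanishes on all leading pairs.

Let $\sigma_1\succ\sigma_2$ be the two largest weights and $\eta=\sigma_1-\sigma_2$.
The pair $(\sigma_1,\sigma_2)$ is leading. Therefore
\[
G(\sigma_2,\sigma_1)=G(\sigma_2,\sigma_1)+G(\sigma_1,\sigma_2)=2(\Lambda,\Lambda)-2(\sigma_1,\sigma_2)>0,
\]
because $\sigma_1\ne\sigma_2$ and no weight is longer than $\Lambda$.
If $\tau\in\Pi_\eta$, then $\sigma_2+\tau-\sigma_1\notin\Pi$, so $(\sigma_2,\tau)$ is leading.
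Thus the nonzero affine function $G(\sigma_2,\cdot)$ vanishes on the nonempty set $\Pi_\eta$.
\end{proof}

The following lemma completes the proof of Theorem \ref{th:sum}.

\begin{lemma}\label{le:poly}
If $\Pi_\eta$ lies in an affine hyperplane $H$ for some nonzero $\eta\in Q$,
then $(\g,\Lambda)$ is one of the pairs in \eqref{list}.
\end{lemma}

\begin{proof}
By $W$-symmetry we may take $\eta$ dominant.
Let $\mathcal P$ be the convex hull of $\Pi$. It has dimension $n$ and vertex set $W\Lambda$.
Suppose that a facet of $\mathcal P$ has inner normal $u$ with $(u,\eta)>0$.
Then its vertices belong to $\Pi_\eta$, so the facet spans $H$.
Hence there is at most one such facet.
On the other hand, every nonzero $W$-orbit spans the whole space and has sum zero,
so it contains a vector $u$ with $(u,\eta)>0$.
It follows that the unit inner normals form a single orbit $Wu$,
in which $u$ is the only element having positive product with $\eta$.

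The dominant element of an orbit maximizes $(\cdot,\eta)$, so $u$ is dominant.
The face of $\mathcal P$ on which $(u,\cdot)$ is minimal is the convex hull of an orbit of the stabilizer of $u$.
It is a facet, so this stabilizer has rank $n-1$. Thus $u$ is proportional to some $\omega_j$.
Reflecting in $\alpha_j$ gives $(\omega_j-\alpha_j,\eta)\le0$.
Write $\omega_j=\sum_ib_i\alpha_i$, where all $b_i>0$.
Since $\eta$ is dominant and nonzero, we get $b_j\le1$.
Moreover, if $b_j=1$ then $\eta$ is proportional to $\omega_j$.

The diagonal entries $b_j$ of the inverse Cartan matrix are listed in \cite{Bou}.
They are $j(n+1-j)/(n+1)$ for $A_n$.
For $B_n,C_n,D_n$ they are $j$, except for $n/2$ at the last node of $B_n,C_n$ and $n/4$ at the last two nodes of $D_n$.
In the exceptional types they exceed $1$.
Up to isomorphisms of Dynkin diagrams, two cases remain.

In the first case $\g=A_n$ and $j\in\{1,n\}$.
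Then $\mathcal P$ has $n+1$ facets and is a simplex.
So $|W\Lambda|=n+1$, and $\Lambda$ is a multiple of $\omega_1$ or $\omega_n$.

In the second case $\g=B_n$, $C_n$ $(n\ge2)$ or $D_n$ $(n\ge3)$, with $j=1$ and $b_1=1$.
The normals are proportional to $\pm\varepsilon_i$, so $\mathcal P$ is a cube with vertices $c(\pm\varepsilon_1\pm\cdots\pm\varepsilon_n)$.
These vertices form one $W$-orbit. This excludes $D_n$ and shows that $\Lambda$ is a multiple of $\omega_n$.
For $C_n$, the vector $\eta\in Q$ is a positive even multiple of $\varepsilon_1$.
Then the weight $-\Lambda+\varepsilon_1+\varepsilon_2$ belongs to $\Pi_\eta$.
Its first coordinate is $1-c$, whereas $H$ consists of the points with first coordinate $-c$.
This excludes $C_n$ and leaves $B_n$.
\end{proof}

\subsection{Failure of non-negativity in type $B$}

\begin{theorem}\label{th:B}
Let $\g=B_n$ with $n\ge2$, and let $V$ have highest weight $\Lambda=l\omega_n$ with $l\ge1$.
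In any constant gauge satisfying the sum rule, there are at most finitely many $z$
for which all elements of $S(z)$ on $V\ot V$ belong to $\R_{\ge0}$.
\end{theorem}

\begin{proof}
Let $v_a,v_b$ be the basis vectors of weights $\Lambda-l\varepsilon_{n-1}$ and $\Lambda-l\varepsilon_n$.
These weights lie in $W\Lambda$ and have multiplicity one.
By (R2), $\check R(z)$ is the identity on the $U_q(\g)$-submodule $U\simeq V(2\Lambda)$ of $V\ot V$.
We claim that the coefficients of $v_a\ot v_b$ and $v_b\ot v_a$ are linearly independent as functions on $U$.

Embed $V(\Lambda)$ in $M^{\ot l}$, and use the notation of Lemma \ref{le:phi} with $K=2l$.
Only the last two rows matter.
Let $\bar c$ denote the complement of a row $c$, and let $c_0$ consist of $l$ ones followed by $l$ zeros.
Up to scalars, $v_a\ot v_b=|c_0\rangle\ot|\bar c_0\rangle$ and $v_b\ot v_a=|\bar c_0\rangle\ot|c_0\rangle$.
On a tensor product of $K$ doublets with $f|0\rangle=|1\rangle$ and $k|s\rangle=p^{1-2s}|s\rangle$, where $p>0$,
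the vector $f^r|0\cdots0\rangle$ is a nonzero multiple of $\sum_{|c|=r}p^{E(c)}|c\rangle$.
This follows by the same calculation as for $\chi_r$.
Apply $f_n^lf_{n-1}^lf_n^l$ and $f_{n-1}^lf_n^{2l}$ to the highest weight vector.
We find that $U$ contains
\[
\sum_{|c|=|c'|=l}q^{E(c)+E(c')}|c\rangle\ot|c'\rangle
\qquad\text{and}\qquad
\sum_{|c|=l}q^{2E(c)}|c\rangle\ot|\bar c\rangle .
\]
The ratio of the two coefficients in question is $1$ for the first vector and $q^{2l^2}$ for the second.
This proves the claim.

With $F$ as in \eqref{cov}, the matrix $\check S(z)=F\check R(z)F^{-1}$ fixes $FU$ pointwise.
Suppose that it is non-negative. Then it is the transition matrix of a finite Markov chain.
Each of its fixed vectors vanishes on the transient states.
On each recurrent class it is proportional to the stationary distribution of that class.
Assume that the transition $v_a\ot v_b\to v_b\ot v_a$ has positive probability.
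Then either the first state is transient, or both states lie in one recurrent class.
Either alternative contradicts the claim.
Hence $R(z)^{a,b}_{a,b}=0$.
This rational function is nonzero at $z=0$ by (R3), so it has finitely many zeros.
\end{proof}

Exceptional points do occur, since $S(1)$ is the transposition.

\section{Stochastic region for $U_q(A^{(1)}_n)$}\label{sec:pos}

\subsection{The matrix $S(\lambda,\mu,\nu)$}

Let $S(z)$ be the matrix \eqref{gauge} on $V_l\ot V_m$, in the basis \eqref{Vl} and with the twist \eqref{fdef}.
This is the stochastic $R$ matrix of \cite{KMMO}.
From now on we drop the last component of $r$ and label states by $\alpha,\beta,\gamma,\delta\in\Z_{\ge0}^n$.
All elements $S^{\gamma,\delta}_{\alpha,\beta}$ vanish unless $\alpha+\beta=\gamma+\delta$, which we assume in the formulas below.
Put
\begin{align}\label{par}
\lambda=t^{-l},\quad \mu=t^{-m},\quad \nu=q^{-l-m}z,\qquad
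x=\frac{\nu}{\mu},\quad y=\frac{\nu}{\lambda},\quad w=\frac{\lambda\mu}{\nu},
\end{align}
so that $\lambda=xw$, $\mu=wy$ and $\nu=xwy$. We use the function
\[
\Phi_t(\gamma|\beta;a,b)=t^{\sum_{i<j}(\beta_i-\gamma_i)\gamma_j}
\Bigl(\frac ba\Bigr)^{|\gamma|}\frac{(a)_{|\gamma|}(b/a)_{|\beta|-|\gamma|}}{(b)_{|\beta|}}
\prod_{i=1}^n\binom{\beta_i}{\gamma_i}
\]
of \cite{KMMO}, whose sum over $\gamma$ is $1$.
Bosnjak and Mangazeev \cite[Section 7]{BM} proved the formula
\begin{align}\label{BM1}
S^{\gamma,\delta}_{\alpha,\beta}=\sum_{\kappa\in\Z_{\ge0}^n}
\Phi_t(\kappa|\beta;w,\mu)\,\Phi_t(\gamma-\kappa|\alpha+\beta-\kappa;x,\nu).
\end{align}
See also \cite[Section 3]{KM}. The spectral parameter in these papers is $z^{-1/2}$.
We denote the matrix \eqref{BM1} by $S(\lambda,\mu,\nu)$.
Its elements are rational in $\lambda,\mu,\nu$.
So a rational identity among finitely many of them holds identically
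once it holds for all large integers $l,m$ and generic $z$.

The next symmetry appears in \cite[Section 4]{BM} in another gauge.

\begin{lemma}\label{le:sym}
The element $S(\lambda,\mu,\nu)^{\gamma,\delta}_{\alpha,\beta}$ is equal to
$S(\mu^{-1},\lambda^{-1},\nu^{-1})^{\delta,\gamma}_{\beta,\alpha}$ with $t$ replaced by $t^{-1}$.
Consequently
\begin{align}\label{BM2}
S^{\gamma,\delta}_{\alpha,\beta}=\sum_{\kappa\in\Z_{\ge0}^n}
\Phi_t(\kappa|\alpha;x,\lambda)\,\Phi_t(\gamma|\beta+\kappa;\lambda,\nu).
\end{align}
\end{lemma}

\begin{proof}
Take $l,m$ to be integers and use $(n+1)$-component arrays for the moment.
Let $D$ multiply $|\alpha\rangle\ot|\beta\rangle$ by $q^{\alpha\cdot\beta}$.
By \eqref{Vl}, conjugation by $DP$ takes the operators $\Delta e_i,\Delta f_i$ for $q^{-1}$ to those for $q$.
The uniqueness of the normalized intertwiner gives
$R(z;q)^{\gamma,\delta}_{\alpha,\beta}=q^{\gamma\cdot\delta-\alpha\cdot\beta}R(z^{-1};q^{-1})^{\delta,\gamma}_{\beta,\alpha}$.
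The first assertion follows since $f(\alpha,\beta)+f(\beta,\alpha)=lm-\alpha\cdot\beta$.
Combining it with \eqref{BM1} and the elementary identity
$\Phi_{1/t}(\gamma|\beta;a^{-1},b^{-1})=\Phi_t(\beta-\gamma|\beta;b/a,b)$ gives \eqref{BM2}.
\end{proof}

Now let $\lambda,\mu\in\R\setminus\{0,1\}$ and $\nu\in\R\setminus\{0\}$ be arbitrary.
We define $l$ by $\lambda=t^{-l}$ if this holds for a positive integer $l$, and put $l=\infty$ otherwise.
Define $m$ from $\mu$ in the same way.
The states are restricted by $|\alpha|,|\gamma|\le l$ and $|\beta|,|\delta|\le m$.
For fixed $\lambda,\mu$ the elements are then well-defined rational functions of $\nu$.
An admissible input has no transition to an output with $|\gamma|>l$ by \eqref{BM2},
nor to one with $|\delta|>m$ by \eqref{BM1}. So the sum rule holds on the restricted states.
We say that $S(\lambda,\mu,\nu)$ is {\em stochastic} if all its elements are regular and non-negative at $\nu$.

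\subsection{Classification}

By Lemma \ref{le:sym} the case $t>1$ reduces to $t<1$ through
$(t,\lambda,\mu,\nu)\mapsto(t^{-1},\mu^{-1},\lambda^{-1},\nu^{-1})$.
We assume $0<t<1$ in the rest of this section.
For $k\in\Z_{\ge1}\cup\{\infty\}$, let $\W_k$ be the set of $u\in\R$ with $(-1)^j(u)_j\ge0$ for all integers $0\le j\le k$.
Explicitly,
\[
\W_k=\{t^{-j}\mid 0\le j\le k-2\}\cup[\,t^{1-k},\infty)\quad(k<\infty),\qquad
\W_\infty=\{t^{-j}\mid j\ge0\}.
\]
For $0<y<1$ and $\lambda<1$ define
\begin{align}\label{Omega}
\Omega={}_2\phi_1(t/y,\,w;\,\lambda;\,t,\,y)=\sum_{k\ge0}\frac{(t/y)_k(w)_k}{(t)_k(\lambda)_k}\,y^k .
\end{align}

\begin{theorem}\label{th:pos}
Let $n\ge1$ and $0<t<1$, and let $x,y,w$ be as in \eqref{par}.
\begin{itemize}
\item[(i)] If $l\le m<\infty$, then $S(\lambda,\mu,\nu)$ is stochastic if and only if $x\in\W_l$.
If $m\le l<\infty$, it is stochastic if and only if $y\in\W_m$.

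\item[(ii)] If $l<\infty$ and $m=\infty$, it is stochastic if and only if
either $\mu<0$ and $x\in\W_l$, or $n=1$ and $\nu<0<\mu<1$.

\item[(iii)] If $l=\infty$ and $m<\infty$, it is never stochastic.

\item[(iv)] If $l=m=\infty$, it is stochastic if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\lambda=\mu=\nu$;
\item[(b)] $\lambda<1$, $0<y\le1$, $x\le1$ and $0<w\le1$;
\item[(c)] $0<y\le1$, $w<0$ and $x\in\W_\infty$;
\item[(d)] $n=1$, $\lambda<1$, $0<y<\mu<1$, and either $\nu\le t$ or $\Omega\ge0$.
\end{itemize}
\end{itemize}
\end{theorem}

Part (i) is \eqref{zset}, and the special point of \cite{KMMO} is $x=1$.
Several of these conditions were already known to be sufficient.
The continuous ranges in (i) and (ii) come from fusion \cite{CoP,Ku}, and (b) can be read off from the factorization in \cite{BM}.
For $n=1$ and $0<\lambda,\mu<1$, the range $0<\nu\le\min(\lambda,\mu,t)$ is that of \cite{PS}.
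The main new points are the completeness of the list and the criterion $\Omega\ge0$.

\subsection{Necessary conditions}\label{ss:N}

Let $\mathbf e_j$ be the unit vectors of $\Z^n$.
Consider the output $(\gamma,\delta)=(i\mathbf e_1,j\mathbf e_1)$.
Let $a(i,j)$ be the corresponding element with $\alpha=0$, and $b(i,j)$ the one with $\beta=0$.
By \eqref{BM2} and \eqref{BM1},
\begin{align}\label{ab}
a(i,j)=\binom{i+j}{i}\frac{y^i(\lambda)_i(y)_j}{(\nu)_{i+j}},\qquad
b(i,j)=\binom{i+j}{i}\frac{\mu^i(x)_i(\mu)_j}{(\nu)_{i+j}}.
\end{align}
Here $i\le l$, $i+j\le m$ for $a(i,j)$, and $j\le m$, $i+j\le l$ for $b(i,j)$.
For $n\ge2$ and $k\le l$, \eqref{BM2} also gives
\begin{align}\label{swap}
S^{k\mathbf e_2,\mathbf e_1}_{\mathbf e_1,k\mathbf e_2}
=\frac{y^k(\lambda)_k}{(1-\lambda)(\nu)_{k+1}}
\Bigl((1-w)(1-\nu t^k)+t^k(w-\lambda)(1-y)\Bigr).
\end{align}
Assume that $S$ is stochastic.
The regularity of $b(0,k)$ shows that $(\nu)_k\ne0$ for all integers $k\le\min(l,m)$.

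\smallskip
{\em Case} (i).
From $b(0,1)\ge0$ we get $\nu>1$, so $y>0$.
If $l\le m$, then $b(0,l)>0$, and $b(i,l-i)/b(0,l)$ is a positive multiple of $(-1)^i(x)_i$. Hence $x\in\W_l$.
If $m\le l$, then $a(m,0)>0$, and $a(m-j,j)/a(m,0)$ is a positive multiple of $(-1)^j(y)_j$. Hence $y\in\W_m$.

\smallskip
{\em Case} (ii).
Since $y=\nu t^l$, we have $(y)_j/(\nu)_{i+j}=(\nu t^{i+j})_{l-i}/(\nu)_l$.
Thus $a(0,j)\neq0$ for large $j$, and $a(1,j)/a(0,j)\to y(1-\lambda)/(1-t)$ as $j\to\infty$.
As $\lambda>1$, this forces $y<0$ and so $\nu<0$.
Then $b(0,1)\ge0$ gives $\mu<1$.
If $\mu<0$, the inequalities $b(i,0)\ge0$ for $i\le l$ say that $x\in\W_l$.
Suppose that $\mu>0$ and $n\ge2$. Then $w<0$.
At $k=l$ the bracket in \eqref{swap} equals $-w(1-t^l)(1-y)>0$, while the prefactor is negative.
This is a contradiction.

\smallskip
{\em Case} (iii).
Now $(x)_i/(\nu)_{i+j}=(\nu t^{i+j})_{m-j}/(\nu)_m$.
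So $b(i,0)\ne0$ for large $i$, and $b(i,1)/b(i,0)\to(1-\mu)/(1-t)<0$. This is a contradiction.

\smallskip
{\em Case} (iv).
All $a(i,0)$ and $b(0,j)$ are nonzero, hence positive.
As $i\to\infty$,
\[
a(i+1,0)/a(i,0)\to y,\qquad a(i,1)/a(i,0)\to(1-y)/(1-t).
\]
So $0<y\le1$.
If $y<1$, then $a(0,j)>0$, and the limit $y(1-\lambda)/(1-t)$ of $a(1,j)/a(0,j)$ shows that $\lambda<1$.
Next, $b(i,j)/b(0,j)\to\mu^i(x)_i/(t)_i$ as $j\to\infty$. So $\mu^i(x)_i\ge0$ for all $i$.
If $\mu<0$ this gives (c).

Let $\mu>0$, so that $x\le1$ and $w>0$.
If $x<1$, then $b(i,0)>0$, and the limit of $b(i,1)/b(i,0)$ shows that $\mu<1$.
The case $x=y=1$ is (a).
Otherwise $\lambda<1$, because either $y<1$, or $y=1$ and $\lambda=x\mu<1$.
If $w\le1$ we are in (b).
If $w>1$, then $x=\lambda/w<1$, and we arrive at
\begin{align}\label{rest}
\lambda<1,\qquad 0<y<\mu<1.
\end{align}
In this region \eqref{swap} is negative for large $k$, so $n=1$.
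Section \ref{ss:n1} treats \eqref{rest} for $n=1$.

\subsection{Sufficient conditions}\label{ss:S}

In (iv)(a) the matrix is the transposition.
In (iv)(b) and (iv)(c) we have $\lambda,\nu<1$, $0<y\le1$, $w\le1$ and $w^k(x)_k\ge0$ for all $k$.
Hence both factors in \eqref{BM2} are non-negative.

Next consider the isolated points in (i).
There $(x,w,y)=(t^{-i},t^{-j},t^{-k})$ with $i,j,k\in\Z_{\ge0}$, $l=i+j$ and $m=j+k$.
Each term of \eqref{BM2} that is not identically zero is a regular positive factor times
\[
\frac{(x)_{|\kappa|}(w)_{|\alpha|-|\kappa|}}{(\lambda)_{|\alpha|}}\cdot
\frac{(\lambda)_{|\gamma|}(y)_{|\beta|+|\kappa|-|\gamma|}}{(\nu)_{|\beta|+|\kappa|}}.
\]
Every symbol $(\cdot)_s$ here is zero or has the sign $(-1)^s$.
So the term is non-negative if $|\beta|+|\kappa|\le i+j+k$.
Otherwise $|\kappa|>i$ and $|\beta|+|\kappa|-|\gamma|>k$.
Then, as functions of $\nu$, the numerator has at least a double zero and the denominator a simple zero.
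So the term vanishes.
At the isolated points in (ii), the first factor in \eqref{BM2} is non-negative by the same count of signs.
The second is non-negative because $y,\nu<0$ and $y^{|\gamma|}(\lambda)_{|\gamma|}\ge0$.

For the continuous ranges in (i) and (ii) we use stochastic fusion
(\cite{CoP} for $n=1$, and \cite[Section 3]{Ku}, \cite{BW} in general).
It expresses each element of $S(t^{-l},\mu,\nu)$ as a sum of products of $l$ elements,
one from each matrix $S(t^{-1},\mu,\nu t^i)$ with $0\le i<l$.
The coefficients in this sum are non-negative and independent of $\mu,\nu$.
By \eqref{BM2}, with $\beta_{<k}=\beta_1+\cdots+\beta_{k-1}$,
\[
(1-\nu')\,S(t^{-1},\mu,\nu')^{\gamma,\delta}_{\alpha,\beta}=
\begin{cases}
1-\nu't^{|\beta|}&(\alpha,\gamma)=(0,0),\\
1-\mu t^{|\beta|}&(\alpha,\gamma)=(\mathbf e_j,0),\\
(\mu t^{\beta_k}-\nu')\,t^{\beta_{<k}}&(\alpha,\gamma)=(\mathbf e_k,\mathbf e_k),\\
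-\mu(1-t^{\beta_k})\,t^{\beta_{<k}}&(\alpha,\gamma)=(\mathbf e_j,\mathbf e_k),\ j<k,\\
-\nu'(1-t^{\beta_k})\,t^{\beta_{<k}}&(\alpha,\gamma)=(0,\mathbf e_k)\text{ or }(\mathbf e_j,\mathbf e_k),\ j>k.
\end{cases}
\]
So $S(t^{-1},\mu,\nu')$ is non-negative if $\nu'\ge\mu=t^{-m}$, if $\nu'\le\mu<0$, or if $n=1$ and $\nu'<0<\mu<1$.
The half lines in (i) and (ii) are all given by $x\ge t^{1-l}$.
On them each $\nu'=\nu t^i$ with $0\le i<l$ satisfies one of the first two conditions.
The third condition covers the second alternative in (ii).

\subsection{The remaining region for $n=1$}\label{ss:n1}

The following proposition completes the proof of Theorem \ref{th:pos}.

\begin{proposition}\label{pr:n1}
Let $n=1$ and assume \eqref{rest}.
If $\nu\le t$, then $S(\lambda,\mu,\nu)$ is stochastic.
If $\nu>t$, it is stochastic if and only if $\Omega\ge0$.
\end{proposition}

Under \eqref{rest} we have $w>1$, $x<1$ and $\nu<1$.
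So all elements are regular and those in \eqref{ab} are positive,
but the terms of \eqref{BM2} have both signs.
We first reduce the problem to the elements $S^{\beta,\alpha}_{\alpha,\beta}$.

\begin{lemma}\label{le:red}
Let $n=1$ and assume \eqref{rest}.
Then $S$ is stochastic if $\min(x,y)\le t$.
It is also stochastic if $S^{\beta,\alpha}_{\alpha,\beta}\ge0$ for all $\alpha,\beta$.
\end{lemma}

\begin{proof}
For $\gamma+\delta=\alpha+\beta+1$ put
\begin{align*}
A&=(1-\lambda t^\alpha)S^{\gamma,\delta}_{\alpha+1,\beta},&
B&=(1-\mu t^\beta)S^{\gamma,\delta}_{\alpha,\beta+1},\\
C&=(1-\lambda t^{\gamma-1})S^{\gamma-1,\delta}_{\alpha,\beta},&
D&=(1-\mu t^{\delta-1})S^{\gamma,\delta-1}_{\alpha,\beta},
\end{align*}
where an element with a negative index is zero.
For integers $l,m$ we have
$S^{\gamma,\delta}_{\alpha,\beta}=q^{\delta(l-\gamma)-\alpha(m-\beta)}R^{\gamma,\delta}_{\alpha,\beta}$.
By \eqref{Vl}, the commutation of $\check R(z)$ with $f_1$ and with $e_0$ reads
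\[
A+\lambda t^\alpha B=\mu t^\delta C+D,\qquad yt^\beta A+B=yC+t^\gamma D.
\]
These relations extend to all $\lambda,\mu$ by rationality. Solving them gives
\begin{align}
(1-\nu t^{\alpha+\beta})A&=\mu t^\delta(1-xt^{\alpha-\delta})\,C+(1-\lambda t^{\alpha+\gamma})\,D,\label{rA}\\
(1-\nu t^{\alpha+\beta})B&=y(1-\mu t^{\beta+\delta})\,C+t^\gamma(1-yt^{\beta-\gamma})\,D.\label{rB}
\end{align}
We prove $S^{\gamma,\delta}_{\alpha',\beta'}\ge0$ by induction on $\alpha'+\beta'$.
By \eqref{ab} we may assume $\alpha',\beta'\ge1$.
If $\alpha'>\delta$, use \eqref{rA} with $(\alpha,\beta)=(\alpha'-1,\beta')$.
If $\beta'>\gamma$, use \eqref{rB} with $(\alpha,\beta)=(\alpha',\beta'-1)$.
In both cases all coefficients are positive.
The only other case is $(\gamma,\delta)=(\beta',\alpha')$, which is the second hypothesis.
In that case the coefficients in \eqref{rA} are still non-negative if $x\le t$, and those in \eqref{rB} if $y\le t$.
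\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:n1}]
If $\min(x,y)\le t$, then $\nu=x\mu=y\lambda\le t$, and Lemma \ref{le:red} applies.
So let $x,y>t$. Then $0<\lambda<1$ and $1<w<t^{-1}$. Put
\[
c_j=\frac{(w)_j}{(t)_j},\qquad g_k=\frac{w^k(x)_k(y)_k}{(t)_k^2},\qquad h_k=\frac{(t)_k}{(\nu)_k}.
\]
We have $g_k,h_k>0$, and $c_j<0$ for $j\ge1$. Define
\[
d(\alpha,\beta)=g_\alpha+\sum_{k=0}^{\alpha-1}c_{\alpha-k}\,g_k\,\frac{h_{\beta+k}}{h_{\beta+\alpha}}.
\]
Formula \eqref{BM2} with $\kappa=k$ and formula \eqref{BM1} with $\kappa=\beta-k$ give
\begin{align}\label{dd}
\frac{S^{\beta,\alpha}_{\alpha,\beta}}{y^\beta h_{\alpha+\beta}}
=\frac{(\lambda)_\beta(t)_\alpha}{(\lambda)_\alpha(t)_\beta}\,d(\alpha,\beta)
=\frac{(\mu)_\alpha(t)_\beta}{(\mu)_\beta(t)_\alpha}\,d(\beta,\alpha).
\end{align}
Thus $d(\alpha,\beta)$ and $d(\beta,\alpha)$ have the same sign.
By Lemma \ref{le:red}, $S$ is stochastic if and only if all $d(\alpha,\beta)\ge0$.
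Since
\[
\frac{h_k}{h_{k+1}}=1+\frac{(t-\nu)\,t^k}{1-t^{k+1}},
\]
$d(\alpha,\beta)$ is nondecreasing in $\beta$ if $\nu\le t$, and nonincreasing in $\beta$ if $\nu>t$.
In the first case $d(\alpha,\beta)\ge d(\alpha,0)>0$ by \eqref{ab} and \eqref{dd}, and we are done.

Let $\nu>t$. The limit $d(\alpha,\infty)=\sum_{k=0}^\alpha c_{\alpha-k}g_k$ has the generating function
\begin{align*}
\sum_{\alpha\ge0}d(\alpha,\infty)u^\alpha
&=\frac{(wu)_\infty}{(u)_\infty}\,{}_2\phi_1(x,y;t;t,wu)\\
&=\frac{(y)_\infty(\lambda u)_\infty}{(t)_\infty(u)_\infty}\,{}_2\phi_1(t/y,wu;\lambda u;t,y)
\end{align*}
for small $|u|$. Here we used the $q$-binomial theorem and Heine's transformation \cite[(II.3), (III.1)]{GR}.
The last expression is holomorphic in $|u|<\min(t^{-1},\lambda^{-1})$, except for at most a simple pole at $u=1$.
Therefore
\begin{align}\label{lim}
\lim_{\alpha\to\infty}d(\alpha,\infty)=\frac{(y)_\infty(\lambda)_\infty}{(t)_\infty^2}\,\Omega .
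\end{align}
If $\Omega<0$, some $d(\alpha,\beta)$ is negative, and $S$ is not stochastic.

Conversely, suppose that $d(\alpha,\beta)<0$.
Monotonicity gives $d(\alpha,\beta')<0$ for $\beta'\ge\beta$, hence $d(\beta',\alpha)<0$.
Using monotonicity and \eqref{dd} once more, we get $d(\alpha',\beta')<0$ for all $\alpha'\ge\alpha$ and $\beta'\ge\beta$.
Then $\Omega\le0$ by \eqref{lim}. So $S$ is stochastic whenever $\Omega>0$.

Finally let $\Omega=0$. All terms with $k\ge1$ in \eqref{Omega} are negative.
Hence a small decrease of $\lambda$, with $y$ and $w$ fixed, makes $\Omega$ positive.
It preserves \eqref{rest} and $\nu>t$.
The elements of $S$ are continuous in $\lambda$, so they are non-negative at $\Omega=0$ as well.
\end{proof}

\begin{remark}
Both signs of $\Omega$ occur for $\nu>t$.
Indeed $\Omega\to1$ as $w\to1$ with $\lambda,y$ fixed, and $\Omega\to-\infty$ as $\lambda\to1$ with $w,y$ fixed.
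In the limit $t\to0$ the condition $\Omega\ge0$ becomes $\lambda+\mu\le1+\nu$.
\end{remark}

\section{Summary}\label{sec:end}

The sum rule of \cite{KMMO} extends to all irreducible modules whose highest weight is
a multiple of $\omega_1$ or $\omega_n$ in type $A_n$, or of the spin weight in type $B_n$.
It fails on $V\ot V$ for every other nontrivial irreducible module $V$,
even when the bases depend on the spectral parameter (Theorem \ref{th:sum}).
In type $B_n$ with $n\ge2$, no constant gauge gives a stochastic matrix for infinitely many $z$ (Theorem \ref{th:B}).
For symmetric tensors and their continuations in the spins,
Theorem \ref{th:pos} lists all nonzero real parameters at which the matrix is stochastic,
for every $n$ and every positive $q\neq1$.

Theorem \ref{th:sum} concerns gauges of the form \eqref{gauge}, and says nothing about dynamical ones such as those in \cite{ABB}.
We have not determined the exceptional points in Theorem \ref{th:B}.
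Nor have we treated non-negativity for $t<0$, or for the modules with $\g=A_n$ other than the symmetric tensors of $U_q(A^{(1)}_n)$.

\end{document}
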